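# Nesterov's method on nonconvex functions: convergence with full momentum, and sharp thresholds for cycling and saddle avoidance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dixit, Gürbüzbalaban and Bajwa proved almost sure convergence of Nesterov's method to local minimizers of coercive Morse functions for momentum at most $1/\sqrt2$. We prove it for every momentum sequence in $(0,1]$, provided the step size is small and the initial points are close. For a prescribed step size $h<1/L$ we find the exact momentum threshold on $L$-smooth functions: it is $1-hL/4$. Above it, and in particular for momentum $k/(k+3)$, the method can fail to approach any critical point. We also determine when the usual initialization $x_{-1}=x_0$ avoids strict saddles. For momentum $k/(k+3)$ it need not.

## 1. Introduction

We study the iteration
$$
y_k=x_k+\beta_k(x_k-x_{k-1}),\qquad x_{k+1}=y_k-h\nabla f(y_k)\qquad(k\ge0)
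$$
in $\mathbb R^n$, where $h>0$ and $(\beta_k)$ is a fixed sequence in $[0,1]$. A run starts *from rest* if $x_{-1}=x_0$. Nesterov's accelerated gradient method (NAG) has $\beta_k=k/(k+3)$. Since $\beta_0=0$, it effectively always starts from rest.

A *strict saddle* is a critical point whose Hessian has a negative eigenvalue. A $C^2$ function is *Morse* if its Hessian is invertible at every critical point. For $\ell,L>0$, let $\mathcal F_{\ell,L}$ be the class of $C^2$ functions with $-\ell I\preceq\nabla^2f\preceq LI$.

### Previous results

The main theorem of Dixit, Gürbüzbalaban and Bajwa [1, §3.3] concerns coercive Morse functions with locally Lipschitz Hessian, and convergent sequences $(\beta_k)$. It has two conclusions, each for almost every step size and initial pair.

* If $\nabla f$ is $L$-Lipschitz, $h<1/L$ and $\beta_k\le1/\sqrt2$, the iterates converge to a local minimizer.
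* If $\beta_k\le1$, $h$ is small, and the iterates are assumed to stay in a fixed compact set, they do not converge to a strict saddle. Convergence is not established in this case.

The proof uses $\beta_k\ne0$ for every $k$. The range $\beta_k\in(1/\sqrt2,1]$ is posed as an open problem in [1, §7.2].

The best general stationarity condition on $\mathcal F_{\ell,L}$ that I know is $\sup\beta_k<(1+h\ell)^{-1/2}$, from the argument of Wen, Chen and Pong [2]. László [3] treats limiting momentum below $1-hL/2$. Josz, Lai and Li [4] treat semialgebraic functions with constant momentum below $1$ and small steps. None of these covers $\beta_k\to1$. Li and Lin [5] noted that it is unknown whether the usual accelerated method converges to a critical point without convexity.

O'Neill and Wright [6] prove saddle avoidance for the heavy-ball method. Muşat and Boumal [7] prove a non-autonomous center-stable set theorem that allows non-isolated saddles and assumes a common invariant splitting. Applied to momentum methods, such theorems give a null set in $\mathbb R^{2n}$, which says nothing about the diagonal $x_{-1}=x_0$. Chae and Kim [8] point out this gap for a related method and bypass it with a random perturbation.

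### New results

Put
$$
\beta^*=1-\frac{hL\ell}{2(L+\ell)} .
$$

**Main Theorem.** *Let $f\in C^2$ be coercive and Morse, and let $(\beta_k)$ be any sequence in $(0,1]$.*

*(A) For every $R>0$ there is $h_0=h_0(f,R)>0$, independent of $(\beta_k)$, with the following property. For every $h\le h_0$, the iterates converge to a local minimizer for almost every $(x_{-1},x_0)$ with $|x_0|\le R$ and $|x_0-x_{-1}|\le\sqrt h$.*

*(B) If $f\in\mathcal F_{\ell,L}$, $hL<1$ and $\beta_k\le\beta^*$ for all large $k$, the iterates converge to a local minimizer for almost every $(x_{-1},x_0)\in\mathbb R^{2n}$. The constant $\beta^*$ cannot be increased.*

For $\ell=L$ we have $\beta^*=1-hL/4\ge3/4$. In general, for $hL\le1$,
$$\beta^*\ge\tfrac12\bigl(1+(1+h\ell)^{-1}\bigr)>(1+h\ell)^{-1/2}.$$
After a shift of index, part (A) applies to NAG with random $x_0$ and one arbitrarily small random perturbation of $x_1$.

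The Main Theorem follows from the next three results. Theorems 1 and 2 allow $\beta_k=0$, so Theorems 1 and 2(b) apply to NAG with no modification.

**Theorem 1 (arbitrary momentum).** *Let $f$ be either a $C^2$ Morse function or any $C^4$ function, and let $R>0$. There is $h_0=h_0(f,R)>0$ such that the following hold for all $h\le h_0$ and all sequences $\beta_k\in[0,1]$.*

*(a) Every run with $\sup_k|x_k|\le R$ satisfies $\sum_k|\nabla f(y_k)|^2<\infty$ and $x_{k+1}-x_k\to0$.*

*(b) If $f$ is coercive, $|x_0|\le R$ and $|x_0-x_{-1}|\le\sqrt h$, then the run is bounded, $x_{k+1}-x_k\to0$, and*
$$\sum_{k\ge1}|\nabla f(y_k)|^2\le\frac8h\bigl(f(x_0)-\min f+1\bigr).$$

**Theorem 2 (exact threshold).** *Let $hL\le1$.*

*(a) If $f\in\mathcal F_{\ell,L}$ is coercive and $\beta_k\le\beta^*$ for all large $k$, then every run is bounded, $x_{k+1}-x_k\to0$ and $\nabla f(x_k)\to0$.*

*(b) If $\beta_k\to\beta\in(\beta^*,1]$, there are a coercive real-analytic Morse function $f\in\mathcal F_{\ell,L}$ on $\mathbb R^3$ and a point $\bar x$ with the following property. For every step size and initial pair in a neighborhood of $(h,\bar x,\bar x)$, the run is bounded and $\liminf_k|\nabla f(x_k)|>0$.*

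In particular, $h_0$ in Theorem 1 cannot depend on $L$ alone.

**Theorem 3 (saddle avoidance).** *Let $f\in C^2$, $h>0$, and let $(\beta_k)$ be any sequence in $(0,1]$. Put $Z=\{y:\det(I-h\nabla^2f(y))=0\}$. The initial pairs for which no $y_k$ lies in $Z$, and $x_k$ converges to a strict saddle $x^*$ with $h\nabla^2f(x^*)\preceq I$, form a null set.*

*The condition $y_k\notin Z$ can be dropped when $Z$ is null, which holds for all but countably many $h$. In particular, if $\nabla^2f\preceq LI$ and $hL<1$, almost no run converges to a strict saddle.*

This removes the Morse, coercivity, Hessian-Lipschitz and boundedness assumptions of [1]. When $(\beta_k)$ converges, the local step of the proof could also be obtained from [7]. Here the sequence is arbitrary.

The last result concerns runs from rest. For $hL<1$, let $\pi_k$ be the iterates on $Lx^2/2$:
$$\pi_{-1}=\pi_0=1,\qquad \pi_{k+1}=(1-hL)\bigl(\pi_k+\beta_k(\pi_k-\pi_{k-1})\bigr).$$

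**Theorem 4 (runs from rest).** *Let $hL<1$.*

*(a) Suppose $\pi_k>0$ for all $k$. For every $f\in C^2$ with $\nabla^2f\preceq LI$, the points $x_0\in\mathbb R^n$ whose run from rest converges to a strict saddle form a null set.*

*(b) Suppose $\pi_k<0$ for some $k$. For every $\ell>0$ there is a coercive $C^\infty$ Morse function $f\in\mathcal F_{\ell,L}$ on $\mathbb R^2$ such that the runs from rest at a nonempty open set of points converge to a strict saddle.*

*(c) Put $\beta^\circ=(1-\sqrt{hL})/(1+\sqrt{hL})$. Case (a) holds if all $\beta_k\le\beta^\circ$. If $\beta_k>0$ for all $k\ge1$, exactly one of the two cases holds, and it is (b) whenever $\liminf\beta_k>\beta^\circ$.*

Thus, for every prescribed $h\le1/L$, there is an $L$-smooth coercive Morse function on which NAG converges to a strict saddle from an open set of starting points. (For $h=1/L$, apply the theorem with a smaller $L$.) The function depends on $h$. I do not settle whether NAG from rest avoids strict saddles for almost every $h$ when $f$ is fixed.

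## 2. An energy identity

Write $F=hf$ and
$$
g_k=\nabla F(y_k),\quad v_k=x_k-x_{k-1},\quad a_k=v_{k+1}-v_k,\quad d_k=y_k-y_{k-1},\quad e_k=g_k-g_{k-1}.
$$
The iteration gives
$$g_k=\beta_kv_k-v_{k+1},\qquad d_k=v_{k+1}+e_k.\tag{1}$$
Put $\Phi_k=F(y_k)-\frac12|g_k|^2$. For parameters $b,\tau\in[0,1]$ and $k\ge1$, define
$$
\begin{aligned}
V_k&=\Phi_{k-1}+\tau\langle g_{k-1},v_k\rangle+\tfrac{b(1-\tau)+\tau}{2}|v_k|^2,\\
\rho_k&=\Phi_k-\Phi_{k-1}-\langle g_k-\tau e_k,v_{k+1}\rangle+\tfrac\tau2|e_k|^2 .
\end{aligned}
$$

**Lemma 5.** *For $k\ge1$,*
$$
\begin{aligned}
V_{k+1}-V_k={}&\rho_k-(1-b)|v_{k+1}|^2-\tfrac\tau2|e_k+a_k|^2-\tfrac{\beta_k(1+\tau)}2|a_k|^2\\
&-\tfrac{b-\beta_k}2\bigl((1+\tau)|v_{k+1}|^2+(1-\tau)|v_k|^2\bigr).
\end{aligned}
$$

*Proof.* We have $\langle g_k,v_{k+1}\rangle-\langle g_{k-1},v_k\rangle=\langle g_k,a_k\rangle+\langle e_k,v_k\rangle$. Hence $V_{k+1}-V_k-\rho_k+\frac\tau2|e_k+a_k|^2$ equals
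$$
\langle g_k,v_{k+1}\rangle+\tau\langle g_k,a_k\rangle+\tfrac\tau2|a_k|^2+\tfrac{b(1-\tau)+\tau}2\bigl(|v_{k+1}|^2-|v_k|^2\bigr).
$$
Now substitute the following consequences of (1):
$$
\begin{aligned}
2\langle g_k,v_{k+1}\rangle&=\beta_k\bigl(|v_k|^2+|v_{k+1}|^2-|a_k|^2\bigr)-2|v_{k+1}|^2,\\
2\langle g_k,a_k\rangle&=-(1-\beta_k)\bigl(|v_{k+1}|^2-|v_k|^2\bigr)-(1+\beta_k)|a_k|^2.\qquad\square
\end{aligned}
$$

We also use this fact:
$$\text{if $(x_k)$ is bounded and $a_k\to0$, then $v_k\to0$ and $\nabla f(x_k)\to0$.}\tag{2}$$
Indeed, $x_{k+m}-x_k=mv_k+o(1)$ for each fixed $m$, so $\limsup|v_k|\le2\sup|x_k|/m$. Thus $v_k\to0$. Then $g_k\to0$ by (1), and $y_k-x_k\to0$.

## 3. Proof of Theorem 1

Take $b=1$ and $\tau=\frac12$. By (1), $\rho_k=r_k+\frac14|e_k|^2$, where
$$r_k=F(y_k)-F(y_{k-1})-\tfrac12\langle g_k+g_{k-1},d_k\rangle$$
is the error of the trapezoid rule. Lemma 5 gives
$$V_{k+1}-V_k\le r_k+\tfrac14|e_k|^2-\tfrac14D_k,\tag{3}$$
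where
$$
D_k=(1-\beta_k)\bigl(|v_k|^2+|v_{k+1}|^2\bigr)+\beta_k|a_k|^2=|g_k|^2+(1-\beta_k^2)|v_k|^2 .
$$
In particular, $D_k\ge|g_k|^2$ and $D_k\ge\frac12|a_k|^2$.

The dissipation $D_k$ survives at $\beta_k=1$. It reflects the Hessian damping implicit in Nesterov's method [9]. It need not dominate the error at a single step, but it does so after summation.

**Proposition 6.** *There are $h_1,C>0$, depending only on $f$ and $R$, with the following property. Suppose $h\le h_1$, $N\ge0$, and $|x_k|\le R$ for $-1\le k\le N+1$. Put $\nu=\max_{1\le k\le N+1}|v_k|$. Then*
$$V_{N+1}+\tfrac18\sum_{k=1}^ND_k\le V_1+C(h\nu+\nu^3).$$

*Proof.* We may assume $N\ge1$. Constants $C$ depend only on $f$ and $R$. The points $y_0,\dots,y_N$ lie in the closed ball $B$ of radius $3R$ about the origin. Take $h\le1$ so small that $h\|\nabla^2f\|\le\frac14$ on $B$. By (1), for $1\le k\le N$,
$$
|d_k|\le2|v_{k+1}|,\qquad |e_k|\le Ch|v_{k+1}|,\qquad \langle d_k,v_{k+1}\rangle\ge\tfrac12|v_{k+1}|^2.\tag{4}
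$$
Put $S=\sum_{k=1}^ND_k$ and $\Sigma=S+h\nu+\nu^3$. By (3), it suffices to prove that, for small $h$,
$$\sum_{k=1}^N\bigl(r_k+\tfrac14|e_k|^2\bigr)\le\tfrac18\Sigma+Ch\nu.\tag{5}$$

*Step 1: a discrete Gagliardo–Nirenberg inequality.* Let
$$S_4=\sum_{k=1}^{N+1}|v_k|^4=\sum_{k=1}^{N+1}\langle x_k-x_{k-1},|v_k|^2v_k\rangle.$$
Summation by parts and Cauchy–Schwarz give
$$
S_4\le2R\nu^3+3R\sum_{k=1}^N|a_k|\bigl(|v_k|^2+|v_{k+1}|^2\bigr)\le2R\nu^3+C\sqrt{SS_4}.
$$
Hence
$$S_4\le C\Sigma.\tag{6}$$

*Step 2: the Morse case.* There are finitely many critical points in $B$. Choose a smooth vector field $X$ equal to $x-x^*$ near each such point $x^*$. Nondegeneracy and compactness give
$$|X|+\|DX-I\|\le C|\nabla f|\quad\text{on }B.$$
Using (4), Taylor's formula and $Ct^3\le\frac14t^2+C^2t^4$, we obtain
$$
\langle X(y_k)-X(y_{k-1}),v_{k+1}\rangle\ge\tfrac14|v_{k+1}|^2-C|\nabla f(y_k)||v_{k+1}|^2-C|v_{k+1}|^4.
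$$
By summation by parts, the sum of the left side over $1\le k\le N$ is at most
$$C\nu+C\sum_{k=1}^{N-1}|\nabla f(y_k)||a_{k+1}|.$$
Multiply by $h$ and use $h\nabla f(y_k)=g_k$, Cauchy–Schwarz and (6). This gives
$$h\sum_{k=1}^N|v_{k+1}|^2\le C\Sigma.\tag{7}$$

Let $\omega$ be the modulus of continuity of $\nabla^2f$ on $B$. Since $r_k$ vanishes for quadratic $F$, we have $|r_k|\le h\,\omega(|d_k|)|d_k|^2$. For each $\varepsilon>0$ we have $\omega(t)\le\varepsilon+C_\varepsilon t^2$. By (4), (6) and (7), the left side of (5) is therefore at most $(C\varepsilon+C'_\varepsilon h)\Sigma$. Choose $\varepsilon$ small and then $h$ small.

*Step 3: the $C^4$ case.* Put $H_k=\nabla^2F(y_k)$. For $1\le k<N$ put $u_k=|a_{k+1}|+|v_{k+1}|^2+|v_{k+2}|^2$, so that $\sum u_k^2\le C\Sigma$. Taylor's formula and (1) give
$$
e_k=H_kd_k+O(hu_k),\qquad e_{k+1}=H_kd_{k+1}+O(hu_k),\qquad d_{k+1}-d_k=a_{k+1}+e_{k+1}-e_k.
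$$
Since $\|H_k\|\le\min(Ch,\frac14)$, it follows that
$$|d_{k+1}-d_k|\le Cu_k,\qquad|e_{k+1}-e_k|\le Chu_k.$$
Summing by parts and using $|g_k|\le Ch$ in the boundary terms,
$$
\sum_{k=1}^N|e_k|^2=\langle g_N,e_N\rangle-\langle g_0,e_1\rangle-\sum_{k=1}^{N-1}\langle g_k,e_{k+1}-e_k\rangle\le Ch\Sigma.\tag{8}
$$
The trapezoid rule with endpoint correction gives
$$r_k=-\tfrac1{12}\langle(H_k-H_{k-1})d_k,d_k\rangle+O(h|d_k|^4).$$
One more summation by parts yields
$$
\sum_{k=1}^Nr_k\le Ch\nu^2+ChS_4+\tfrac1{12}\sum_{k=1}^{N-1}\langle H_k(d_k+d_{k+1}),d_{k+1}-d_k\rangle .
$$
The last sum is at most $C\sum(|e_k|+|e_{k+1}|+hu_k)u_k$, which is at most $C\sqrt h\,\Sigma$ by (8). Since $\nu\le2R$, inequality (5) follows for small $h$. $\square$

*Proof of Theorem 1(a).* Here $\nu\le2R$ and $V_k$ is bounded. Proposition 6 gives $\sum D_k<\infty$. Thus $\sum|g_k|^2<\infty$ and $a_k\to0$, and (2) applies.

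*Proof of Theorem 1(b).* Choose $R'$ so that the ball of radius $R'-1$ contains $\{f\le\max_{|x|\le R}f+1\}$. We prove by induction on $N\ge0$ that, for small $h$,
$$
hf(x_N)+\tfrac12|v_N|^2+\tfrac18\sum_{k=1}^{N-1}D_k\le h\bigl(f(x_0)+1\bigr).\tag{9}
$$
This holds for $N=0$. Suppose it holds up to $N$. Then $|x_k|\le R'-1$ and $|v_k|\le C\sqrt h$ for $0\le k\le N$. Also $|v_{N+1}|\le|v_N|+Ch$. So for small $h$, Proposition 6 applies with radius $R'$ and $\nu\le C\sqrt h$.

Since $|g_k|\le Ch$, we have
$$V_k=hf(x_k)+\tfrac12|v_k|^2+O(h^{3/2})\qquad(1\le k\le N+1).$$
Since $|v_1|\le\sqrt h+Ch$, this gives $V_1\le h(f(x_0)+\frac12)+O(h^{3/2})$. By Proposition 6, the left side of (9) at $N+1$ is at most $h(f(x_0)+\frac12)+O(h^{3/2})$. All constants depend only on $f$ and $R$, so the induction closes for $h\le h_0(f,R)$.

The conclusions follow from (9), the bound $D_k\ge h^2|\nabla f(y_k)|^2$, and (2). $\square$

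## 4. Proof of Theorem 2(a)

Replacing $(f,\ell,L)$ by $(hf,h\ell,hL)$, assume $h=1$ and $L\le1$. Take
$$b=\beta^*,\qquad\tau=\frac{\ell(1-L)}{L+\ell}\in[0,1-L].$$
A convex function $G$ with $M$-Lipschitz gradient satisfies [10, Theorem 2.1.5]
$$G(y')-G(y)\le\langle\nabla G(y'),y'-y\rangle-\tfrac1{2M}|\nabla G(y')-\nabla G(y)|^2.$$
Apply this to $G=f+\frac\ell2|\cdot|^2$, with $M=L+\ell$:
$$
f(y_k)-f(y_{k-1})\le\langle g_k,d_k\rangle+\frac\ell2|d_k|^2-\frac{|e_k+\ell d_k|^2}{2(L+\ell)}.
$$
Substitute $d_k=v_{k+1}+e_k$ and $|g_k|^2-|g_{k-1}|^2=2\langle g_k,e_k\rangle-|e_k|^2$. The result is
$$
\Phi_k-\Phi_{k-1}\le\langle g_k-\tau e_k,v_{k+1}\rangle+\frac{L\ell}{2(L+\ell)}|v_{k+1}|^2-\frac{(1+\ell)(1-L)}{2(L+\ell)}|e_k|^2.
$$
The last fraction is at least $\tau/2$, so $\rho_k\le(1-b)|v_{k+1}|^2$. When $\beta_k\le b$, Lemma 5 and $|v_k|^2+|v_{k+1}|^2\ge\frac12|a_k|^2$ give
$$V_{k+1}-V_k\le-\tfrac{b(1-\tau)}4|a_k|^2.$$
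Moreover,
$$
V_k\ge f(y_{k-1})-\tfrac{1+\tau}2|g_{k-1}|^2\ge f(y_{k-1})-\bigl(1-\tfrac L2\bigr)|g_{k-1}|^2\ge f(x_k).
$$
By coercivity the run is bounded and $\sum|a_k|^2<\infty$. Apply (2). $\square$

## 5. Saddle avoidance

We use the following scalar identity. If $\eta=\xi+w$ and $\xi'=\lambda\eta$, then
$$
(1-\lambda)\xi'^2+(\xi'-\xi)^2=(1-\lambda)\xi^2+w^2-(1-\lambda)\bigl(w^2+\lambda(1-\lambda)\eta^2\bigr).\tag{10}
$$

For two runs with the same $f$, $h$ and $(\beta_k)$, write $\xi_k=x_k-x_k'$ and $\eta_k=y_k-y_k'$. In the next lemma the runs may begin at time $K$ from arbitrary states $(x_K,y_K)$.

**Lemma 7.** *Let $x^*$ be a strict saddle with $h\nabla^2f(x^*)\preceq I$. Let $E$ be the span of the eigenvectors of $\nabla^2f(x^*)$ with negative eigenvalues, and let $\kappa\in(0,1]$. There is a closed ball $B$ centered at $x^*$ with the following property.*

*Suppose $K\ge0$ and the numbers $t_k\in[0,1)$, $k\ge K$, satisfy*
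$$\frac{\beta_{k+1}t_k}{1-t_k}\le t_{k+1},\qquad\prod_{k>K}(1-t_k)\ge\kappa.\tag{11}$$
*If $0\ne\eta_K\in E$ and $|\eta_K|\ge(1-t_K)|\xi_K|$, then $y_k$ and $y_k'$ cannot both stay in $B$ for all $k\ge K$.*

*Proof.* Let $A=I-h\nabla^2f(x^*)$. Let $P$ be the orthogonal projection onto $E$, and $Q=I-P$. Choose $\varepsilon\in(0,1]$ with $A\succeq(1+3\varepsilon)I$ on $E$. On $E^\perp$ we have $0\preceq A\preceq I$. Put
$$M=1+\frac3{\varepsilon\kappa},\qquad\delta=\frac\varepsilon M\le\frac14.$$
Choose $B$ so that $h\|\nabla^2f-\nabla^2f(x^*)\|\le\delta$ on $B$. If both runs stay in $B$, then
$$|\xi_{k+1}-A\eta_k|\le\delta|\eta_k|,\qquad\eta_{k+1}=\xi_{k+1}+\beta_{k+1}(\xi_{k+1}-\xi_k).$$

On $E^\perp\times E^\perp$ use the norm
$$\|(\xi,w)\|=\bigl(\langle\xi,(I-A)\xi\rangle+|w|^2\bigr)^{1/2}+\varepsilon|\xi|,$$
and put $n_k=\|(Q\xi_k,Q\eta_k-Q\xi_k)\|$. By (10), the linear part of a step does not increase the square root. It increases $|\xi|$ by at most $|w|$. Therefore
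$$n_{k+1}\le(1+\varepsilon)n_k+3\delta|\eta_k|,\qquad|Q\eta_k|\le n_k/\varepsilon.\tag{12}$$

Put $\mu_k=|P\eta_k|$ and $\kappa_k=\prod_{K<j\le k}(1-t_j)$. We prove by induction that
$$
|\eta_k|\le M\mu_k,\qquad\mu_k\ge(1-t_k)|P\xi_k|,\qquad\text{and, if }k>K,\quad n_k\le3\mu_k/\kappa_k .
$$
This holds at $k=K$. If it holds at $k$, then
$$|P\xi_{k+1}|\ge(1+2\varepsilon)\mu_k\ge(1-t_k)|P\xi_k|.$$
By (11),
$$\mu_{k+1}\ge(1+\beta_{k+1})|P\xi_{k+1}|-\beta_{k+1}|P\xi_k|\ge(1-t_{k+1})|P\xi_{k+1}|.$$
In particular,
$$\mu_{k+1}/\kappa_{k+1}\ge(1+2\varepsilon)\mu_k/\kappa_k.\tag{13}$$

For $k>K$, inequalities (12) and (13) give $n_{k+1}\le3\mu_{k+1}/\kappa_{k+1}$. For $k=K$ we have $Q\eta_K=0$, and (11) gives $\beta_{K+1}|\xi_K|\le2\mu_K$. So $n_{K+1}\le(3\delta+2)\mu_K\le3\mu_K$, and the same bound follows. In both cases $|\eta_{k+1}|\le\mu_{k+1}+n_{k+1}/\varepsilon\le M\mu_{k+1}$, which completes the induction.

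By (13), $\mu_k\to\infty$. This contradicts $y_k,y_k'\in B$. $\square$

*Proof of Theorem 3.* Apply Lemma 7 with $\kappa=1$ and $t_k=0$. As in [11], countably many of the resulting balls have interiors covering all the saddles in question.

Fix one ball $B$ and a time $K$. Let $\mathcal T$ be the closed set of states $(x_K,y_K)$ for which $y_k\in B$ for all $k\ge K$. For $0\ne u\in E$, Lemma 7 shows that $\mathcal T$ meets each line parallel to $(0,u)$ at most once. By Fubini's theorem, $\mathcal T$ is null.

Since all $\beta_k>0$, the map $(x_{-1},x_0)\mapsto(x_K,y_K)$ is a local $C^1$ diffeomorphism on the open set where $y_0,\dots,y_{K-1}\notin Z$. On this set, preimages of null sets are null. A countable union over $B$ and $K$ proves the first assertion.

If $Z$ is null, the same argument applied to $\mathbb R^n\times Z$ shows that almost no run meets $Z$ for the first time at step $K$. Finally, each point belongs to $Z$ for at most $n$ values of $h$. So the measures of these sets within a fixed ball have finite sum over $h$, and only countably many are positive. $\square$

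*Proof of the Main Theorem.* By Theorem 1(b) or Theorem 2(a), the run is bounded, $v_k\to0$ and $\nabla f(x_k)\to0$. Its cluster set is therefore connected and consists of critical points. These are isolated, so the run converges.

In both cases $h\nabla^2f\prec I$ at every $y_k$ and at the limit. In case (A) this follows from the choice of $h_1$ in Proposition 6. By Theorem 3, the limit is almost never a strict saddle. Any other critical point of a Morse function is a local minimizer. Sharpness in (B) is Theorem 2(b), proved in Section 6. $\square$

*Proof of Theorem 4(a).* Put $q=1-hL$, $\theta_k=\pi_k/\pi_{k-1}$ and $c_k=\beta_k(1/\theta_k-1)$. Then
$$\theta_0=1,\qquad\theta_{k+1}=q(1-c_k).\tag{14}$$
Since all $\pi_k>0$, induction gives $\theta_k\in(0,1]$ and $c_k\in[0,1)$.

The map $y\mapsto y-h\nabla f(y)$ is $q$-strongly monotone, so $|\xi_{k+1}|\ge q|\eta_k|$. For two runs from rest, $\xi_{-1}=\xi_0$, and induction gives
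$$
|\xi_k|\ge\theta_k|\xi_{k-1}|,\qquad|\eta_k|\ge(1+\beta_k)|\xi_k|-\beta_k|\xi_{k-1}|\ge(1-c_k)|\xi_k|.\tag{15}
$$
Hence $Y_K:x_0\mapsto y_K$ is injective, with Lipschitz inverse on its image.

Put $t_k=q^{k-K}c_k$ for $k\ge K$. Since $1-q(1-c_k)\ge c_k$, equation (14) gives
$$qc_{k+1}\ge\frac{\beta_{k+1}c_k}{1-c_k}.$$
So (11) holds with $\kappa=\prod_{j\ge1}(1-q^j)>0$, which does not depend on $K$.

Let $B$ be the ball from Lemma 7 for this $\kappa$. Let $\mathcal A$ be the compact set of points $x_0$ with $y_k\in B$ for all $k\ge K$. By (15) and Lemma 7, $Y_K(\mathcal A)$ meets each line parallel to a fixed nonzero $u\in E$ at most once. Thus $Y_K(\mathcal A)$ is null, and so is $\mathcal A$. Take a countable union over balls and times as before. $\square$

*Proof of Theorem 4(c).* If all $\beta_k\le\beta^\circ$, induction in (14) gives $\theta_k\ge1-\sqrt{hL}>0$.

Now let $\beta_k>0$ for $k\ge1$. If $\pi_{k-1}>0=\pi_k$, then $\pi_{k+1}<0$. So exactly one of the two cases holds.

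Finally, suppose all $\pi_k>0$ and $\beta_k\ge b>\beta^\circ$ for large $k$. For such $k$,
$$\theta_{k+1}-\theta_k\le q(1+b)-qb/\theta_k-\theta_k\le q(1+b)-2\sqrt{qb}.$$
The right side is a negative constant because $b>\beta^\circ$. This contradicts $\theta_k>0$. $\square$

## 6. The counterexamples

Rescale so that $h=1$ and $L\le1$. Call a $C^\infty$ function *admissible* if all its Hessian eigenvalues lie in a fixed compact subinterval of $(-\ell,L)$.

### 6.1 A clock

One extra coordinate lets us change the objective during finitely many steps. A related use of an extra coordinate, to start heavy-ball trajectories from rest, appears in [12, Lemma A.8].

**Lemma 8.** *Let $p_0,\dots,p_{K-1}\in C_c^\infty(\mathbb R^m)$, and suppose $\varphi$ and all $\varphi+p_k$ are admissible. There are an admissible $f$ on $\mathbb R^m\times\mathbb R$, a number $\varepsilon\in(0,L)$, and a nonempty open interval $J$ such that:*

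1. *$f(u,w)=\varphi(u)+\frac\varepsilon2w^2$ outside a compact set, and also whenever $|w|$ is small. All critical points of $f$ have $w=0$.*
2. *In a run from rest at $(u_0,w_0)$ with $w_0\in J$, the last coordinate tends to $0$. The first $m$ coordinates follow the iteration with objective $\varphi+p_k$ at step $k<K$, and with objective $\varphi$ afterwards.*

*Proof.* Let $\sigma_k$ be the $y$-iterates for $\frac\varepsilon2w^2$, from rest at $1$. As a polynomial in $\varepsilon$, $\sigma_k$ has degree exactly $k$. We can therefore fix $\varepsilon\in(0,L)$ for which the $\sigma_k$ are distinct and nonzero.

Summing (10) with $\lambda=1-\varepsilon$ gives $\sum\sigma_k^2<\infty$. So $\sigma_k\to0$, and there is $\delta>0$ with $|\sigma_k-\sigma_j|>4\delta$ whenever $k<K$ and $j\ne k$. In particular, $|\sigma_k|\ge4\delta$ for $k<K$.

Take a smooth cutoff $0\le\chi\le1$, supported in $(-2\delta,2\delta)$ and equal to $1$ on $[-\delta,\delta]$. For large $\Lambda$ put
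$$f(u,w)=\varphi(u)+\tfrac\varepsilon2w^2+\sum_{k<K}\chi(w/\Lambda-\sigma_k)\,p_k(u).$$
The summands have disjoint supports. Up to $O(1/\Lambda)$, the Hessian is block diagonal. One block is a convex combination of $\nabla^2\varphi$ and one $\nabla^2(\varphi+p_k)$, and the other is $\varepsilon$. So $f$ is admissible.

On the supports of the summands, $|w|\ge2\delta\Lambda$ and $\partial_wf=\varepsilon w+O(1/\Lambda)\ne0$. This proves 1.

Let $J=\{w_0:|w_0/\Lambda-1|\sup_j|\sigma_j|<\delta\}$. For $w_0\in J$, near $w=w_0\sigma_j$ the $k$-th cutoff is identically $1$ if $k=j$, and identically $0$ otherwise. By induction the last coordinate of $y_j$ is $w_0\sigma_j$, and 2 follows. $\square$

### 6.2 Proof of Theorem 4(b)

Let $K$ be the first index with $\pi_K<0$, and put $\mu=\ell/2$. For $\alpha\in[0,L]$ define $z_{-1}=z_0=1$ and
$$
z_{k+1}=\lambda_k\bigl(z_k+\beta_k(z_k-z_{k-1})\bigr),\qquad
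\lambda_k=\begin{cases}1-\alpha,&k<K,\\1+\mu,&k\ge K.\end{cases}
$$
Let $S_+$ be the set of $\alpha$ for which $z_k>\max(0,z_{k-1})$ for some $k\ge K$. Define $S_-$ likewise by $z_k<\min(0,z_{k-1})$.

Each inequality persists once it holds. So $S_+$ and $S_-$ are disjoint, and both are relatively open in $[0,L]$. Also $0\in S_+$ and $L\in S_-$. By connectedness, some $\alpha\in(0,L)$ lies in neither set.

For this $\alpha$, each $z_k$ with $k\ge K$ lies between $0$ and $z_{k-1}$. The sequence converges, and its limit satisfies $z=(1+\mu)z$. Hence $z_k\to0$.

Choose a smooth even $\varphi$ equal to $-\mu u^2/2$ on $[-1,1]$, with $\varphi''$ nondecreasing on $[0,\infty)$ and equal to $L/2$ for $u\ge2$. It is admissible and coercive. It has exactly three critical points, all nondegenerate.

For any $\delta>0$ there is $\zeta\in C_c^\infty((-1,1))$ with $\zeta=u^2/2$ near $0$ and $-\delta\le\zeta''\le1$. To construct it, take $\zeta''$ to be a narrow even bump of height $1$, plus a small even correction supported in $\frac12<|u|<1$ that makes $\int_0^1\zeta''=\int_0^1u\zeta''=0$.

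Put $p_k=(\alpha+\mu)\zeta$ for $k<K$. For small $\delta$, the function $\varphi+p_k$ is admissible and equals $\alpha u^2/2$ near $0$.

The function $f$ from Lemma 8 is coercive and Morse, and its Hessian at the critical point $(0,0)$ is $\operatorname{diag}(-\mu,\varepsilon)$. For $w_0\in J$ and all sufficiently small $|u_0|$, the run from rest at $(u_0,w_0)$ has first coordinate $u_0z_k$. It converges to $(0,0)$. $\square$

### 6.3 Proof of Theorem 2(b)

A periodic potential can supply the same force $1-\beta$ at every iterate, which sustains motion at unit speed. We wrap such a potential around a large circle. The resulting cycle is a regular polygon, as in the heavy-ball counterexamples of Goujaud, Taylor and Dieuleveut [13].

*Step 1: a periodic potential.* The triangular wave with slopes $L$ and $-\ell$, period $1$ and mean zero has amplitude
$$\frac{L\ell}{2(L+\ell)}=1-\beta^*>1-\beta.$$
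Scale it down slightly, mollify it, and integrate. This gives an admissible $1$-periodic function $\psi$ and a point $s_*$ with
$$\psi'(s_*)=-(1-\beta),\qquad\psi''(s_*)>0.$$
Put $W(t,s)=\chi(t)\bigl(\psi(s)+\alpha t^2\bigr)$, where $0\le\chi\le1$ is a compactly supported cutoff equal to $1$ near $0$. Take $\chi$ with small first and second derivatives, and then $\alpha>0$ small. Then $W$ is admissible,
$$\nabla W(0,s_*)=(0,-(1-\beta)),\qquad 0\prec H:=\nabla^2W(0,s_*)\prec I.$$

*Step 2: a cycle for constant momentum $\beta$.* Identify $\mathbb R^2$ with $\mathbb C$. For a large integer $N$ put $\omega=2\pi/N$, $R=1/\omega$, and
$$\bar y_j=Re^{ij\omega},\qquad\bar x_j=\frac{\bar y_j}{1+\beta-\beta e^{-i\omega}}.$$
Then $\bar y_j=\bar x_j+\beta(\bar x_j-\bar x_{j-1})$ and $\bar y_j-\bar x_{j+1}=\gamma_Ne^{ij\omega}$, where
$$\gamma_N=\frac{(1-e^{i\omega})(1-\beta e^{-i\omega})}{\omega\,(1+\beta-\beta e^{-i\omega})}.$$
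We have $\gamma_N\ne0$ and $\gamma_N\to-i(1-\beta)$. By the inverse function theorem, there are $(t_N,s_N)\to(0,s_*)$ with $\nabla W(t_N,s_N)=\gamma_N$. Define
$$\varphi(re^{i\vartheta})=W(r-R+t_N,\;R\vartheta+s_N).$$
This is well defined because $2\pi R=N$. It is supported in an annulus $|r-R|\le C$, with $C$ independent of $N$.

In the orthonormal polar frame, the entries of $\nabla^2\varphi$ are
$$W_{tt},\qquad\frac RrW_{ts}-\frac R{r^2}W_s,\qquad\frac{R^2}{r^2}W_{ss}+\frac1rW_t.$$
They differ from those of $\nabla^2W$ by $O(1/R)$, so $\varphi$ is admissible for large $N$.

Add to $\varphi$ a smooth convex radial function that vanishes on a disc containing the annulus, grows quadratically, and has Hessian at most $\frac L2I$. Now $\varphi$ is also coercive. Since $\nabla\varphi(\bar y_j)=\gamma_Ne^{ij\omega}$, the points $\bar x_j$ form a cycle of the iteration.

*Step 3: the cycle attracts.* Let $T$ be the map $(x_k,x_{k-1})\mapsto(x_{k+1},x_k)$ for $\varphi$ and constant momentum $\beta$. It commutes with the rotation $\mathcal R$ of both components by $\omega$. The map $\mathcal R^{-1}T$ fixes $(\bar x_0,\bar x_{-1})$. As $N\to\infty$, its derivative there tends to
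$$\begin{pmatrix}(1+\beta)(I-H)&-\beta(I-H)\\ I&0\end{pmatrix}.$$
The eigenvalues of this matrix solve $z^2-(1+\beta)\lambda z+\beta\lambda=0$ with $\lambda\in(0,1)$. They lie in the open unit disc, because $0\le\beta\lambda<1$ and $0<(1+\beta)\lambda<1+\beta\lambda$.

Fix a sufficiently large $N$. Take a small closed ball about the fixed point in an adapted norm, and let $U$ be the union of its $N$ rotations. Then $T(U)\subset\operatorname{int}U$, and $\nabla\varphi$ does not vanish at the extrapolated points of states in $U$.

*Step 4: reaching the cycle from rest.* Since $\beta_k\to\beta$, there is $K\ge2$ such that every step $k\ge K$ for $\varphi$ maps $U$ into $\operatorname{int}U$.

A compactly supported function can have any prescribed gradient at a given point and arbitrarily small Hessian: multiply a linear function by a wide cutoff. Put $p_k=0$ for $k<K-2$. Choose such functions $p_{K-2}$ and $p_{K-1}$ in turn, so that the run from rest at $0$, with objective $\varphi+p_k$ at step $k$, has state $(\bar x_0,\bar x_{-1})$ at time $K$.

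Lemma 8 gives an admissible function $f_0$ on $\mathbb R^3$ with quadratic growth. Put $\bar x=(0,w_0)$ with $w_0\in J$.

By the eigenvalue calculation in Step 3, the clock coordinate has an arbitrarily small compact neighborhood $U'$ of its zero state that the step with momentum $\beta$ maps into $\operatorname{int}U'$. Take $U'$ small enough for property 1 of Lemma 8 to apply, and put $\mathcal U=U\times U'$. Then:

* The step for $f_0$ with momentum $\beta$ maps $\mathcal U$ into its interior.
* $\nabla f_0$ does not vanish at the extrapolated points of $\mathcal U$.
* The run from rest at $\bar x$ lies in $\operatorname{int}\mathcal U$ at all large times.

*Step 5: perturbation.* By compactness, the first two properties hold uniformly under small changes of the momentum, of the step size, and of $f_0$ in $C^1$ on a large ball. Fix a time after which all $\beta_k$ are that close to $\beta$, and at which the run lies in $\operatorname{int}\mathcal U$.

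The state at that time depends continuously on the data. So for all nearby objectives, step sizes and initial pairs, the run enters $\mathcal U$ and stays there. It is bounded, and its gradients at the points $y_k$ are eventually bounded away from zero.

Convolve $f_0$ with a narrow Gaussian. The result is real-analytic, admissible, grows quadratically, and is locally $C^1$-close to $f_0$. By Sard's theorem, subtracting a suitable small linear function makes it Morse. Call the resulting function $f$.

Finally, $\nabla^2f\preceq L'I$ for some $L'<1$. For a step size $h'$ near $1$,
$$\langle\nabla f(x_{k+1}),\nabla f(y_k)\rangle\ge(1-h'L')\,|\nabla f(y_k)|^2,\qquad 1-h'L'>0.$$
Hence $\liminf_k|\nabla f(x_k)|>0$. $\square$
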